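\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}
\newtheorem{defi-theo}[prop]{Definition-Theorem}

\newcommand{\kk}{\mathbf k}
\newcommand{\sF}{\mathscr F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\Ob}{\mathcal Ob}
\newcommand{\fc}{\mathfrak c}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\virt}{^{\mathrm{vir}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\id}{id}

\title[Semi-perfect obstruction theory and Grassmannians]
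{Semi-perfect obstruction theory and the Grassmannian of the obstruction sheaf}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chang and Li that a Deligne-Mumford
stack with a semi-perfect obstruction theory has a virtual cycle compatible
with base change. The intersection takes place in one vector bundle, the
universal quotient on the Grassmannian of the obstruction sheaf. The proof uses
no rational equivalence on sheaf stacks, and the stack need not be proper.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a simpler proof of the main theorem of Chang and Li \cite{CL},
which extends the virtual cycles of \cite{LT} and \cite{BF} to stacks whose
perfect obstruction theories exist only locally.

Let $X$ be a Deligne-Mumford stack of finite type over a smooth, pure
dimensional Artin stack $\cM$. In a semi-perfect obstruction theory $\phi$,
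perfect obstruction theories $E_\alpha\to L_{U_\alpha/\cM}$ are given on the
members of an \'etale cover of $X$. The complexes $E_\alpha$ need not glue. One
asks only that the sheaves $H^1(E_\alpha^\vee)$ glue to a sheaf $\Ob_\phi$,
compatibly with obstruction classes at closed points.

\begin{theo}\label{main}
Let $\phi$ be a semi-perfect relative obstruction theory of $X\to\cM$.
\begin{enumerate}
\item The push-forwards of the intrinsic normal cones $\cC_{U_\alpha/\cM}$ glue
to a cycle $[\fc_{X/\cM}]\in Z_*\Ob_\phi$.
\item Every coherent sheaf $\sF$ on $X$ has a canonical Gysin map
$s^!:Z_*\sF\to A_*X$. When $X$ is proper, any choice of proper representatives
in the sense of \cite{CL} computes it.
\item The class $[X,\phi]\virt=s^![\fc_{X/\cM}]$ has dimension
$\dim\cM+\rank E_\alpha$. It is the usual virtual class when $\phi$ is a global
perfect obstruction theory, and the Euler class of $\Ob_\phi$ when $X\to\cM$ is
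smooth.
\item Let $v:\cM'\to\cM$ be a regular immersion or a representable flat
morphism, with $\cM'$ smooth of pure dimension. Then $\phi$ induces a
semi-perfect obstruction theory $\phi'$ of $X'=X\times_\cM\cM'$ over $\cM'$, and
$v^![X,\phi]\virt=[X',\phi']\virt$.
\end{enumerate}
\end{theo}

Parts (3) and (4) spell out the ``usual properties'' in the statement of
\cite{CL}. Part (4) is the one from which Chang and Li deduce the deformation
invariance of Donaldson-Thomas invariants of derived objects.

\medskip
In \cite{CL}, the Gysin map is defined by covering the support of a cycle by a
projective variety and choosing a vector bundle that surjects onto the pullback
of $\sF$. One must then compare different choices. For (4), one must also
define rational functions on cycles of a sheaf stack, and their divisors,
through such choices, and transport Vistoli's rational equivalence to that
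setting. Several of these steps are only sketched in \cite{CL}. Lee \cite{Lee}
develops this intersection theory in detail, over some thirty pages, and goes
on to construct bivariant virtual pullbacks, which we do not treat.

The new point here is to use vector bundles that are \emph{quotients} of
pullbacks of $\sF$. Among these there is a universal one, on the Grassmannian
of $\sF$, so no choice has to be made. The resulting Gysin map satisfies one
formula (Proposition \ref{key}), from which all its properties follow. Since
$X$ need not be proper, we can also reduce (4) to the case of a principal
divisor, where it comes down to the commutativity of two divisors.

The ingredients have earlier sources. Taking closures in the Grassmannian is
the Nash transformation, familiar from Chern-Mather classes \cite{Mac,Suwa} and
used by Behrend \cite{Beh} for symmetric obstruction theories. Lee \cite{Lee}
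computes push-forwards on open sets where the sheaf is locally free; we build
this into the definition of a cycle. Checking the gluing at closed points is
the idea of \cite{CL}. The two facts quoted in Section \ref{sec-def}, and the
way they are combined, are due to Kresch \cite{Kr1,Kr2}; neither involves an
obstruction theory. No result of \cite{CL} or \cite{Lee} is used.

\medskip
\noindent{\bf Convention}. Stacks are of finite type over an algebraically
closed field $\kk$ of characteristic zero. (If $\cM$ is only locally of finite
type, shrink it around the image of $X$.) Cycles have rational coefficients,
and proper morphisms are taken to be representable. We identify a locally free
sheaf $Q$ with its total space and write $0_Q^!$ for the inverse of flat
pullback to $Q$ on Chow groups. We use freely the intersection theory of
\cite[Chap.~1--6]{Ful}, as extended to stacks in \cite{Vis,Kr2}.

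\section{Cycles in the obstruction sheaf}

In this section we describe cycles in a coherent sheaf by means of vector
bundles, and prove part (1) of Theorem \ref{main}.

Partition $X$ into finitely many reduced locally closed substacks $S$. For any
algebraic stack $T$ over $X$, taking closures gives
\begin{equation}\label{strata}
\bigoplus_S Z_*(T|_S)=Z_*T.
\end{equation}
Proper push-forward and flat pullback along morphisms over $X$ can be computed
summand by summand, because degrees and multiplicities are read off at generic
points.

\begin{defi}\label{cycles}
Let $\sF$ be a coherent sheaf on $X$, and let $X_r$ be the reduced locally
closed substack where its fibers have dimension $r$, so that $\sF|_{X_r}$ is a
vector bundle. We set
$$Z_*\sF=\bigoplus_r Z_*(\sF|_{X_r}).$$
We call an integral closed substack $A\subset\sF|_{X_r}$ a generator, and
$\dim A-r$ its virtual dimension.
\end{defi}

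By \eqref{strata}, any finer partition gives the same group. For $f:Y\to X$
proper, $u:X'\to X$ flat and $q:\sF\to\sF'$ surjective, we therefore have
\begin{equation}\label{ops}
f_*:Z_*(f^*\sF)\to Z_*\sF,\qquad u^*:Z_*\sF\to Z_*(u^*\sF),\qquad
q^*:Z_*\sF'\to Z_*\sF.
\end{equation}
They are defined stratum by stratum; for $q^*$ we take strata on which both
ranks are constant, so that $q$ is a smooth map of vector bundles. These
operations are functorial and commute with one another, since this is so for
vector bundles. For locally free sheaves they are the usual operations.

A \emph{chart} of $\sF$ is a surjection $\pi:V\to\sF|_U$, with $U$ an affine
scheme \'etale over $X$ and $V$ locally free. It gives a map
$\pi^*:Z_*\sF\to Z_*V$ that sends $[A]$ to the cycle of the reduced scheme
$\overline{\pi^{-1}(A)}$. A cycle is determined by its pullbacks to any family
of charts covering $X$.

The next lemma serves only to identify our group with that of \cite{CL}. There
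$\sF$ is regarded as the stack $(T\to X)\mapsto\Gamma(T,\sF|_T)$. A
\emph{reduced cycle} is a substack whose preimage in each chart is a reduced
closed subscheme, and a non-empty one is \emph{integral} if it is not the union
of two smaller ones. The integral cycles are a basis of the cycle group.

\begin{lemm}\label{dictionary}
For each generator $A$ there is a unique reduced cycle $\cA$ whose preimage in
every chart is $\overline{\pi^{-1}(A)}$. The map $A\mapsto\cA$ is a bijection
onto the set of integral cycles.
\end{lemm}

\begin{proof}
Suppose two maps $T\to V_1$ and $T\to V_2$ to charts define the same section of
$\sF$. Locally on $U_1\times_XU_2$, choose a free sheaf $V_3$ surjecting onto
the kernel of $(\pi_1,-\pi_2):V_1\oplus V_2\to\sF$. This is a chart, smooth over
$V_1$ and $V_2$ (a common roof in the sense of \cite{KS}). As pullback is right
exact, the two maps locally have a common lift to $V_3$.

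Smooth pullback preserves closures and reducedness. Hence whether a local lift
of a section of $\sF$ factors through $\overline{\pi^{-1}(A)}$ depends neither
on the lift nor on the chart. This condition defines $\cA$. It is the smallest
reduced cycle containing the irreducible $A$, so it is integral. It determines
$A$, which is $\cA|_{X_r}$ for the least $r$ such that this is non-empty.
Finally, any reduced cycle meets each $\sF|_{X_r}$ in a closed subset, and is
the union of the cycles $\cA$ attached to the components of these subsets. If
it is integral, it is one of them.
\end{proof}

We now recall the obstruction theories. Let $U$ be an affine scheme over $\cM$
and $L_{U/\cM}$ its cotangent complex, truncated to degrees $[-1,0]$. A perfect
obstruction theory is a morphism $\phi:E\to L_{U/\cM}$, with $E$ perfect of
amplitude $[-1,0]$, which is bijective on $H^0$ and surjective on $H^{-1}$. By
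\cite{BF} it gives closed immersions
$$\cC_{U/\cM}\subset N_{U/\cM}\subset h^1/h^0(E^\vee)$$
of the intrinsic normal cone and the intrinsic normal sheaf. The cone has pure
dimension $\dim\cM$. On isomorphism classes of $\kk$-points over a closed point
$x\in U$, the second inclusion is the linear map
$$\phi_x:T^1_x:=\Ext^1(L_{U/\cM},\kk(x))\longrightarrow
\Ext^1(E,\kk(x))=H^1(E^\vee)|_x.$$

A \emph{lifting problem} at $x$ consists of a local Artinian scheme $T'$ over
$\cM$, a closed subscheme $T$ whose ideal $I$ is killed by the maximal ideal,
and an $\cM$-morphism $T\to U$ with image $x$. There is a canonical obstruction
$\omega\in T^1_x\otimes I$ to extending this morphism to $T'$
\cite[Chap.~III]{Ill}. The \emph{obstruction class} assigned by $\phi$ is
$(\phi_x\otimes1)(\omega)$.

\begin{defi}[\cite{CL}]\label{semi}
A semi-perfect relative obstruction theory $\phi$ of $X\to\cM$ is given by
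perfect obstruction theories $\phi_\alpha:E_\alpha\to L_{U_\alpha/\cM}$ on an
affine \'etale cover $\{U_\alpha\}$ of $X$, and isomorphisms
$\psi_{\alpha\beta}:H^1(E_\alpha^\vee)\to H^1(E_\beta^\vee)$ over
$U_{\alpha\beta}=U_\alpha\times_XU_\beta$, subject to two conditions:
\begin{enumerate}
\item the $\psi_{\alpha\beta}$ are a descent datum, defining a sheaf
$\Ob=\Ob_\phi$ on $X$;
\item for each lifting problem at a closed point of $U_{\alpha\beta}$, the map
$\psi_{\alpha\beta}$ carries the obstruction class assigned by $\phi_\alpha$ to
that assigned by $\phi_\beta$.
\end{enumerate}
\end{defi}

\begin{lemm}\label{pointwise}
Condition (2) holds if and only if
$\psi_{\alpha\beta}|_x\circ\phi_{\alpha,x}=\phi_{\beta,x}$ for all closed points
$x\in U_{\alpha\beta}$.
\end{lemm}

\begin{proof}
We must show that a linear map $\delta$ on $T^1_x$ vanishes if
$(\delta\otimes1)(\omega)=0$ for all lifting problems at $x\in U$. We argue as
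in \cite[Prop.~4.7]{BF}. Base change to a smooth atlas of $\cM$ and \'etale
localization leave $T^1_x$ unchanged, and a lifting problem upstairs gives one
downstairs with the same $\omega$. So we may assume that $\cM$ is a scheme and
that $U$ is closed in a smooth $\cM$-scheme $H$.

Let $(R,\mm)$ be the local ring of $H$ at $x$, let $J\subset R$ be the ideal of
$U$, and put $I=J/\mm J$. The presentation $[J/J^2\to\Omega_{H/\cM}|_U]$ of
$L_{U/\cM}$ gives a surjection $I^\vee\to T^1_x$. By the Artin-Rees lemma,
$J\cap\mm^n\subset\mm J$ for large $n$. Then
$$\Spec R/(J+\mm^n)\subset\Spec R/(\mm J+\mm^n)$$
is a lifting problem with ideal $I$, and its $\omega$ is the image of
$\id\in I^\vee\otimes I$. Thus $\delta$ kills the image of $I^\vee$, which is
all of $T^1_x$.
\end{proof}

Fix a semi-perfect obstruction theory, and abbreviate $N=N_{X/\cM}$ and
$\cC=\cC_{X/\cM}$. Write $E_\alpha^\vee=[V^0_\alpha\to V_\alpha]$ with locally
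free terms, and regard $N|_{U_\alpha}$ as a closed substack of
$\cE_\alpha=[V_\alpha/V_\alpha^0]$. We have a smooth atlas and a chart
$$\rho_\alpha:V_\alpha\to\cE_\alpha,\qquad
\pi_\alpha:V_\alpha\to\Ob|_{U_\alpha}.$$
Both identify two sections, locally, exactly when they differ by a section of
$V^0_\alpha$. So a closed substack of $\cE_\alpha$ and its image in
$\Ob|_{U_\alpha}$ have the same preimage in $V_\alpha$. Gluing these images,
which are the local push-forwards of \cite{CL}, therefore amounts to the
following statement.

\begin{prop}\label{glue}
There is a unique homomorphism $\eta_*:Z_*N\to Z_*\Ob$ with
\begin{equation}\label{chart}
\pi_\alpha^*\eta_*z=\rho_\alpha^*(z|_{U_\alpha})\qquad\text{for all }\alpha.
\end{equation}
It takes an integral closed substack $B\subset N$ to a generator $A$, and there
is an isomorphism of function fields $\kk(A)=\kk(B)$ compatible with pullback
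to each $V_\alpha$.
\end{prop}

\begin{proof}
Uniqueness holds because the charts $\pi_\alpha$ cover $X$. Let $S=X_r$ be the
stratum of $\Ob$ over which the generic point of $B$ lies; then $B|_S$ is a
dense open substack of $B$. Over $S\times_XU_\alpha$ the differential of
$E_\alpha^\vee$ has locally free cokernel. So the complex splits locally, its
kernel $K$ is a vector bundle, and $\cE_\alpha\to\Ob$ is locally the projection
$[\Ob/K]\to\Ob$ for the trivial action of $K$.

The composites $B|_{S\times_XU_\alpha}\to\cE_\alpha|_S\to\Ob|_S$ are local
sections of a vector bundle on the reduced stack $B|_S$. By Lemma
\ref{pointwise} they agree at all $\kk$-points of the overlaps. Hence they glue
to a morphism $\eta:B|_S\to\Ob|_S$.

Every closed substack of $[\Ob/K]$ has the form $[Z/K]$ with $Z\subset\Ob$
closed, and has the same rational functions as $Z$. It follows that the image
$A$ of $\eta$ is a generator, that $\eta^*:\kk(A)\to\kk(B)$ is bijective, and
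that $\pi_\alpha^{-1}(A)=\rho_\alpha^{-1}(B|_S)$. Put $\eta_*[B]=[A]$. Taking
closures in the last equality gives \eqref{chart}.
\end{proof}

We define $[\fc_{X/\cM}]=\eta_*[\cC]$. This proves Theorem \ref{main}(1).

\section{The Gysin map and the virtual cycle}

Let $\sF$ be a coherent sheaf on $X$, and let $G_r\to X$ be the Grassmannian of
its locally free quotients of rank $r$. It is proper, being closed in a
Grassmann bundle over each chart, and it is empty for large $r$. We write
$$g:G=\coprod_rG_r\longrightarrow X,\qquad p:g^*\sF\longrightarrow P$$
for the projection and the universal quotient. Over $X_r$ the map $G_r\to X$ is
an isomorphism, and so is $p$. Thus $X_r$ is a locally closed substack of
$G_r$, and $\sF|_{X_r}$ is a locally closed substack of $P$.

For a generator $A\subset\sF|_{X_r}$, let $\widetilde A$ be its closure in $P$.
Looking at the generic point, we see that
\begin{equation}\label{lift}
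g_*p^*[\widetilde A]=[A].
\end{equation}
We define $s^!:Z_*\sF\to A_*X$ by
\begin{equation}\label{gysin}
s^![A]=g_*0_P^![\widetilde A].
\end{equation}

\begin{prop}\label{key}
Let $f:Y\to X$ be proper, $q:f^*\sF\to Q$ a surjection onto a locally free
sheaf, and $z\in Z_*Q$. Then
$$s^!(f_*q^*z)=f_*0_Q^!z.$$
\end{prop}

\begin{proof}
The following two moves change neither $f_*q^*z$ nor $f_*0_Q^!z$.
\begin{itemize}
\item[(a)] If $e:Y'\to Y$ is proper and $z=e_*z'$ with $z'\in Z_*(e^*Q)$,
replace $(Y,Q,z)$ by $(Y',e^*Q,z')$, or conversely.
\item[(b)] If $q$ factors through a locally free quotient $Q'$ of $f^*\sF$,
replace $Q$ by $Q'$ and $z$ by its pullback to $Q'$.
\end{itemize}
By linearity let $z=[D]$ with $D$ integral. By (a) we may assume that $Y$ is
integral and that $D$ dominates $Y$. Let $r$ be the generic rank of $f^*\sF$. A
dense open substack $Y^\circ\subset Y$ maps to $X_r\subset G_r$. Replace $Y$ by
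the closure of $Y^\circ$ in $Y\times_XG_r$, and $D$ by the closure of
$D|_{Y^\circ}$. This is a move of type (a), after which $f=g\circ e$ for a
proper morphism $e:Y\to G_r$.

The kernel of $f^*\sF\to e^*P$ vanishes on $Y^\circ$, so it maps to zero in the
torsion free sheaf $Q$. By (b) we may assume that $q=e^*p$; the substack $D$
remains integral and dominant over $Y$. By (a) we may now pass to
$(G,P,e_*[D])$. The generic point of $D$ maps into $\sF|_{X_r}\subset P$, so
$e_*[D]$ is a multiple, possibly zero, of $[\widetilde A]$ for some generator
$A$. For this cycle the assertion is \eqref{lift} together with \eqref{gysin}.
\end{proof}

\begin{coro}\label{formal}
If $\sF$ is locally free, then $s^!=0_\sF^!$. In general, the operations
\eqref{ops} satisfy
$$s^!f_*=f_*s^!,\qquad s^!u^*=u^*s^!,\qquad s^!q^*=s^!.$$
\end{coro}

\begin{proof}
The first claim is the case $f=\id$, $q=\id$ of Proposition \ref{key}. For the
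others, use \eqref{lift} to write a cycle in the source of the operation as
$g_*p^*w$. Its image is respectively $(fg)_*p^*w$, $g'_*p'^*(u^*w)$ or
$g_*(p\circ g^*q)^*w$, where the primes denote base change by $u$. Apply
Proposition \ref{key} to each.
\end{proof}

Suppose $X$ is proper. Let $A$ be a generator, and $Y\subset X$ the closure of
its image. A \emph{proper representative} \cite{CL} consists of a generically
finite map $f:S\to Y$ of degree $d>0$ from a projective variety, and a
surjection $\pi:V\to f^*\sF$ from a vector bundle. One takes the preimage of $A$
in $V$ over a dense open $S_0\subset S$ \'etale over $Y$, and lets $D_A$ be its
closure. The cycle $z\in Z_*(f^*\sF)$ of $A\times_YS_0$ satisfies
$\pi^*z=[D_A]$ and $f_*z=d[A]$. So Corollary \ref{formal} gives
$$d^{-1}f_*0_V^![D_A]=d^{-1}f_*s^!z=s^![A].$$
The left side is the definition of the Gysin map in \cite{CL}, which is thus
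independent of the representative. This proves Theorem \ref{main}(2).

\medskip
From now on $\sF=\Ob$. For an integral closed substack $B\subset N$ with
$\eta_*[B]=[A]$, we write $\widetilde B$ for $\widetilde A\subset P$; it has the
same function field as $B$. If $[\cC]=\sum m_B[B]$, we put
$$w=\sum m_B[\widetilde B]\in Z_*P,\qquad\text{so that}\quad
[\fc_{X/\cM}]=g_*p^*w.$$

\begin{defi-theo}\label{vir}
The virtual cycle of $(X,\phi)$ is
$$[X,\phi]\virt=s^![\fc_{X/\cM}]=g_*0_P^!w\in A_*X.$$
It has the properties stated in Theorem \ref{main}(3).
\end{defi-theo}

\begin{proof}
The rank of $E_\alpha$ at $x$ is $\dim\Omega_{X/\cM}|_x-\dim\Ob|_x$, so it is a
locally constant function on $X$; we may assume it constant. The cycle
$\rho_\alpha^*[\cC]$ has dimension $\dim\cM+\rank V^0_\alpha$, while
$\pi_\alpha^*$ takes virtual dimension $n$ to dimension $n+\rank V_\alpha$. By
\eqref{chart}, $[\fc_{X/\cM}]$ has virtual dimension $\dim\cM+\rank E_\alpha$.
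By \eqref{gysin}, this is the dimension of $[X,\phi]\virt$.

Suppose $\phi$ comes from a global perfect obstruction theory with bundle stack
$\cE$. The usual virtual class is the unique class in $A_*X$ whose flat
pullback to $\cE$ is the class of $[\cC]$ \cite{BF,Kr2}. The quotient $p$ induces
a smooth morphism $\bar p:g^*\cE\to P$ over $G$. We have $[\cC]=g_*\bar p^*w$,
since both sides pull back to $\pi_\alpha^*[\fc_{X/\cM}]$ on $V_\alpha$. Now $w$
is rationally equivalent to the pullback of $0_P^!w$ to $P$. Therefore $[\cC]$
is rationally equivalent to the pullback of $g_*0_P^!w$ to $\cE$.

If $X\to\cM$ is smooth, then $H^0(E_\alpha)$ is locally free, and hence so is
$\Ob$. All $T^1_x$ vanish and $\cC=N$ is smooth, so $[\fc_{X/\cM}]$ is the zero
section. By Corollary \ref{formal},
$[X,\phi]\virt=c_{\mathrm{top}}(\Ob)\cap[X]$.
\end{proof}

\section{Base change and deformation invariance}\label{sec-def}

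In this section we prove Theorem \ref{main}(4). We first observe that principal
divisors on $N$ lift to principal divisors on $P$.

\begin{lemm}\label{divisor}
Let $B\subset N$ be an integral closed substack and
$h\in\kk(B)^*=\kk(\widetilde B)^*$. Then
$\eta_*\dv_B(h)=g_*p^*\dv_{\widetilde B}(h)$.
\end{lemm}

\begin{proof}
We apply $\pi_\alpha^*$ to both sides, and use that principal divisors commute
with smooth pullback. By \eqref{chart}, the left side becomes the divisor of
$h$ on $\rho_\alpha^{-1}(B)$. Over $G|_{U_\alpha}$, the composite
$\tau:g^*V_\alpha\to g^*\Ob\to P$ is a surjection of vector bundles, and the
right side becomes the push-forward under $g$ of the divisor of $h$ on
$\tau^{-1}(\widetilde B)$.

Let $\eta_*[B]=[A]$. The reduced schemes $\tau^{-1}(\widetilde B)$ and
$\rho_\alpha^{-1}(B)$ both contain $\pi_\alpha^{-1}(A)$ as a dense open
subscheme, on which $g$ is the identity. So $g$ is a proper birational map from
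the first to the second, and it carries one divisor to the other
\cite[Prop.~1.4]{Ful}.
\end{proof}

Let $t$ be a regular function on an Artin stack. For an integral closed
substack $Z$, put $t\cdot[Z]=\dv_Z(t)$ if $t|_Z\ne0$, and $t\cdot[Z]=0$
otherwise. On Deligne-Mumford stacks this operation induces the Gysin map of
the principal divisor $(t=0)$ \cite[Rem.~2.3]{Ful}. We quote two facts. In both,
Artin stacks need not have separated diagonal.

\medskip
\noindent{\bf (A)} \emph{If $t,\lambda$ are regular functions on an Artin stack
and $z$ is a cycle, then $t\cdot(\lambda\cdot z)-\lambda\cdot(t\cdot z)$ is a
linear combination of divisors of rational functions on integral closed
substacks of $(t=\lambda=0)$.}

This is the commutativity of divisors \cite[Thm.~2.4]{Ful} in the form proved in
\cite[\S\S2--3]{Kr1}. The functions are the tame symbols of $t$ and $\lambda$,
which commute with smooth pullback and so descend from an atlas.

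\medskip
\noindent{\bf (B)} \emph{There is an Artin stack $W\to\cM\times\mathbb A^1$,
flat over $\mathbb A^1=\Spec\kk[\lambda]$, which equals $\cM\times\Gm$ over
$\lambda\neq0$ and $\cC_{X/\cM}$ over $\lambda=0$. If $\cM'\subset\cM$ is closed
and $X'=X\times_\cM\cM'$, the corresponding stack $W'$ for $X'/\cM'$ is closed
in $W$, and over $\lambda=0$ this is the natural inclusion of cones.}

This is the deformation to the normal cone; see \cite[\S5.1]{Kr2},
\cite[Thm.~2.31]{Man} and \cite[\S1.2]{Qu}.

\medskip
Now let $v:\cM'\to\cM$ be a representable morphism, with $\cM'$ smooth of pure
dimension, and let $u:X'\to X$ be its base change. The composites
$u^*E_\alpha\to u^*L_{U_\alpha/\cM}\to L_{U_\alpha\times_XX'/\cM'}$ are perfect
obstruction theories \cite[\S7]{BF}. The associated embeddings of $N_{X'/\cM'}$
in the stacks $u^*\cE_\alpha$ all factor through the natural map
$N_{X'/\cM'}\to u^*N$. By Lemma \ref{pointwise}, after refining the cover to an
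affine one, they form a semi-perfect obstruction theory $\phi'$ with
obstruction sheaf $u^*\Ob$. This construction is transitive in $v$, and we drop
the obstruction theories from the notation.

\begin{prop}\label{base}
If $v$ is flat or a regular immersion, then $v^![X]\virt=[X']\virt$.
\end{prop}

\begin{proof}
\emph{Step 1: $v$ is flat.} Here $v^!=u^*$, and $\cC_{X'/\cM'}=\cC\times_XX'$ by
\cite[Prop.~7.1]{BF}. So $[\fc_{X'/\cM'}]=u^*[\fc_{X/\cM}]$ by \eqref{chart},
and Corollary \ref{formal} applies.

\smallskip
\emph{Step 2: $\cM'$ is a principal Cartier divisor $(t=0)$.} With $W$ as in
(B), we have $\lambda\cdot[W]=[\cC]$. The cycles $t\cdot[W]$ and $[W']$ agree
over $\lambda\ne0$, so
$\lambda\cdot(t\cdot[W])=\lambda\cdot[W']=[\cC_{X'/\cM'}]$. By (A),
$$[\cC_{X'/\cM'}]=t\cdot[\cC]+\sum n_i\dv_{B_i}(h_i),\qquad
B_i\subset N|_{X'}.$$
Apply $\eta_*$. By \eqref{chart} the left side becomes $[\fc_{X'/\cM'}]$. On the
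right, use Lemma \ref{divisor} for each $h_i$, and for $t$ on each component of
$\cC$ where $t$ is not identically zero. The other components contribute
neither to $t\cdot[\cC]$ nor to $t\cdot w$. We obtain
$$[\fc_{X'/\cM'}]=g_*p^*\Bigl(t\cdot w+\sum n_i\dv_{\widetilde B_i}(h_i)\Bigr).$$
The cycle $t\cdot w$ and the substacks $\widetilde B_i$ lie in $P|_{X'}$. So
this is an identity in the subgroup $Z_*(\Ob|_{X'})$ of $Z_*\Ob$, and the cycle
in parentheses represents $v^!w\in A_*(P|_{X'})$. Proposition \ref{key}, applied
on $X'$, gives
$$[X']\virt=g_*0_P^!v^!w=v^!g_*0_P^!w=v^![X]\virt.$$

\smallskip
\emph{Step 3: $v$ is a regular immersion.} By Step 1 we may shrink $\cM$ and
assume $v$ closed. Let $t:\cD\to\mathbb A^1$ be the deformation of $\cM$ to the
normal bundle of $\cM'$. The stack $\cD$ is smooth, pure dimensional and affine
over $\cM$. Put $\cX=X\times_\cM\cD$, with the induced obstruction theory over
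$\cD$. Over $t\neq0$ it is $X\times\Gm$, and over $t=0$ it is the pullback
$\ell:L\to X'$ of the normal bundle.

If $b\in A_*\cX$ restricts on $X\times\Gm$ to the pullback of $a\in A_*X$, then
\begin{equation}\label{special}
t\cdot b=\ell^*v^!a\in A_*L.
\end{equation}
Indeed, $t\cdot{}$ kills the classes supported on $L$, so by excision $t\cdot b$
depends only on $a$. For $a=[Z]$ we may take for $b$ the closure of
$Z\times\Gm$. Then $t\cdot b$ is the normal cone of $Z\times_XX'$ in $Z$, whose
class is $\ell^*v^![Z]$ by the definition of $v^!$ \cite[\S\S5.2, 6.2]{Ful}.

By Step 1, \eqref{special} applies to $b=[\cX]\virt$ and $a=[X]\virt$. Using
Step 2 for the divisor $(t=0)$ of $\cD$, and Step 1 for its projection to
$\cM'$, we get
$$\ell^*v^![X]\virt=t\cdot[\cX]\virt=[L]\virt=\ell^*[X']\virt.$$
Since $\ell^*$ is injective, the proposition follows.
\end{proof}

This completes the proof of Theorem \ref{main}. The following case is the one
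used for Donaldson-Thomas invariants in \cite{CL}.

\begin{coro}
Suppose $\cM$ is a smooth connected variety, $X$ is proper over $\cM$, and
$\rank E_\alpha=0$. Then $\deg[X_m]\virt$ is independent of the closed point
$m\in\cM$.
\end{coro}

\begin{proof}
With rational coefficients, push-forward along $X\to\cM$ exists and commutes
with Gysin maps even if this map is not representable \cite{Vis}. It takes
$[X]\virt$ to $n[\cM]$ for some $n\in\mathbb Q$, and Proposition \ref{base} gives
$\deg[X_m]\virt=n$.
\end{proof}

\section{Further comments}

Other properties of the virtual cycle follow from Proposition \ref{key} in the
same way. For example, give $X_1\times X_2\to\cM_1\times\cM_2$ the direct sum of
two semi-perfect obstruction theories. Its intrinsic normal cone is the product
of the two cones \cite{BF}. By \eqref{chart}, its cone cycle is therefore
$(g_1\times g_2)_*(p_1\oplus p_2)^*(w_1\times w_2)$, and so
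$[X_1\times X_2]\virt=[X_1]\virt\times[X_2]\virt$.

\medskip
In \cite{CL} the cone cycle, though not the virtual class, is also considered
for $X$ locally of finite type. The map $\eta_*$ commutes with restriction to
open substacks, so Proposition \ref{glue} covers that case once locally finite
sums are allowed.

\medskip
The last comment concerns the shape of the formula in Definition-Theorem
\ref{vir}. Let $B$ be a component of $\cC$, and $Y\subset X$ the closure of its
image. Then $\widetilde B$ lies over the Nash transform of $Y$ with respect to
$\Ob|_Y$, on which $P$ is the pullback of $\Ob$ modulo torsion. So the virtual
cycle is a sum of canonical terms, one for each component of the intrinsic
normal cone, and the term of $B$ depends on the obstruction sheaf only through
$\Ob|_Y$ modulo torsion.

\begin{thebibliography}{Suwa}

\bibitem[Beh]{Beh} K. Behrend, \emph{Donaldson-Thomas type invariants via
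microlocal geometry}, Ann. of Math. \textbf{170} (2009), 1307--1338.

\bibitem[BF]{BF} K. Behrend and B. Fantechi, \emph{The intrinsic normal cone},
Invent. Math. \textbf{128} (1997), 45--88.

\bibitem[CL]{CL} H.-L. Chang and J. Li, \emph{Semi-perfect obstruction theory
and DT invariants of derived objects}, arXiv:1105.3261.

\bibitem[Ful]{Ful} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer,
1998.

\bibitem[Ill]{Ill} L. Illusie, \emph{Complexe cotangent et d\'eformations I},
Lecture Notes in Math. 239, Springer, 1971.

\bibitem[KS]{KS} Y.-H. Kiem and M. Savvas, \emph{K-theoretic generalized
Donaldson-Thomas invariants}, arXiv:1912.04966.

\bibitem[Kr1]{Kr1} A. Kresch, \emph{Canonical rational equivalence of
intersections of divisors}, Invent. Math. \textbf{136} (1999), 483--496.

\bibitem[Kr2]{Kr2} A. Kresch, \emph{Cycle groups for Artin stacks}, Invent.
Math. \textbf{138} (1999), 495--536.

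\bibitem[Lee]{Lee} S. Lee, \emph{Intersection theories of coherent sheaf stacks
and virtual pull-backs via semi-perfect obstruction theories}, arXiv:1909.05058.

\bibitem[LT]{LT} J. Li and G. Tian, \emph{Virtual moduli cycles and
Gromov-Witten invariants of algebraic varieties}, J. Amer. Math. Soc.
\textbf{11} (1998), 119--174.

\bibitem[Mac]{Mac} R. MacPherson, \emph{Chern classes for singular algebraic
varieties}, Ann. of Math. \textbf{100} (1974), 423--432.

\bibitem[Man]{Man} C. Manolache, \emph{Virtual pull-backs}, J. Algebraic Geom.
\textbf{21} (2012), 201--245.

\bibitem[Qu]{Qu} F. Qu, \emph{Virtual pullbacks in $K$-theory}, Ann. Inst.
Fourier \textbf{68} (2018), 1609--1641; arXiv:1608.02524.

\bibitem[Suwa]{Suwa} T. Suwa, \emph{Characteristic classes of coherent sheaves
on singular varieties}, Adv. Stud. Pure Math. \textbf{29} (2000), 279--297.

\bibitem[Vis]{Vis} A. Vistoli, \emph{Intersection theory on algebraic stacks and
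on their moduli spaces}, Invent. Math. \textbf{97} (1989), 613--670.

\end{thebibliography}

\end{document}
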